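# Monotone Exploration: The Price of Never Getting Worse

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm that learns by trial and error may serve today's user worse than yesterday's. We ask whether this can be avoided: can an algorithm have low regret while its expected reward never decreases, on any problem instance? The analogous question has been answered for supervised classification, where the data do not depend on the learner.

We answer it for learners that must explore. Any algorithm with a known regret bound can be made exactly monotone over a given horizon $T$, at the cost of logarithmic factors and a slowdown by a factor $O(K)$. Here $K$ is the number of actions in contextual bandits, at most $d+1$ in $d$-dimensional linear bandits, and $A^H$ in reinforcement learning with $A$ actions and episodes of length $H$. The exponential factor is necessary. With only two states per layer, every monotone algorithm has regret $\Omega(\min\{T,\sqrt{A^HT}\})$, whereas unconstrained algorithms have regret polynomial in $A$ and $H$.

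## 1 Introduction

Recommendation engines, treatment protocols and robot controllers are often trained while in use. They *explore*, taking actions of doubtful value in order to learn. A regret bound certifies that the total cost of exploration is small, but says little about when it is paid. An algorithm with optimal regret may treat its thousandth user worse than its first.

In supervised learning, a learner is called *monotone* if its expected loss never increases with the sample size, whatever the data distribution. Viering, Mey and Loog (2019) posed the open problem of how to guarantee this. Bousquet et al. (2022) showed that every classification algorithm can be made monotone at almost no cost. Their method tests each new hypothesis before using it. A learner that explores cannot do this, because it collects data on a policy by using it. Reinforcement learning (RL) has pursued monotone improvement since Kakade and Langford (2002), whose guarantee relies on a restart distribution that does the exploring for the algorithm.

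Our question is: **Can an algorithm explore efficiently if its expected reward may never decrease, and at what price in regret?** The published open problem concerns passive data. We settle its counterpart for learners that collect their own data.

**Our model: monotone learning curves.** An algorithm interacts with a fixed, unknown environment for $T$ rounds. A round is one pull of a bandit arm, or one episode of RL. The algorithm is monotone if its expected reward is non-decreasing from round to round in *every* environment. There is no prior, no additive slack and no simulator, and exploration rounds count like any others.

**Our results.** The answer depends on the problem.

**(i)** In multi-armed bandits, monotonicity costs nothing in the order of gap-dependent regret. A shuffled version of phased elimination is monotone and has regret $O(\sum_a \log T/\Delta_a)$. This is a warm-up.

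**(ii)** Our main result is a black-box transformation. It needs an *anchor*: a policy that can be written as a mixture in which any given policy has weight $1/K$. It turns an algorithm with regret $R$ over $T/(5K)$ rounds into a monotone algorithm with regret $\tilde O(KR+\sqrt{KT})$ over $T$ rounds. It applies to contextual bandits, linear bandits, and episodic RL with full or partial observability.

**(iii)** In RL, the transformation has $K=A^H$, and we prove that this exponential price is necessary. For tabular problems with $S\ge2$ states per layer, the minimax regret of monotone algorithms lies between $\Omega(\min\{T,\sqrt{A^HT}\})$ and $\tilde O(\sqrt{SHA^{H+1}T})$. Without monotonicity, $\tilde O(\sqrt{SAHT})$ is attainable. The lower bound persists if small decreases, or an initial grace period, are allowed.

**Our approach: exploration as market entry.** We build on the study of competing bandit algorithms by Aridor, Mansour, Slivkins and Wu (2020). In their model, an algorithm learns only from users who choose it. If users always choose the algorithm that currently looks best, one that starts exploring is abandoned and never recovers. If a small stream of users arrives regardless, a sufficiently better learner catches up and wins. They also mix extra rounds into an algorithm and discard the resulting data, so that its progress is described by a random local clock.

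In our problem, monotonicity plays the part of the demanding users. The lower bound is a form of the first effect. The transformation is built on the second: it treats the given algorithm as an entrant, gives it free traffic, runs it on a random local clock, and gradually hands it the market. The new difficulty is that the free traffic must have *exactly* zero expected cost, and that the handover must be harmless even when it is triggered by mistake.

**Significance.** Exponential lower bounds are known for particular policy-improvement methods. Ours applies to every algorithm that improves monotonically, regardless of computation. It also locates the obstacle: if the transitions are known and only the rewards must be learned, our transformation has polynomial cost.

## 2 Related work

**Monotone learning.** Loog, Viering and Mey (2019) showed that empirical risk minimization can be non-monotone at arbitrarily large sample sizes. Viering, Mey and Loog (2020) and Mhammedi (2021) gave wrappers that are monotone with high probability or up to an additive error. Pestov (2022) constructed a consistent monotone binary classifier.

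The closest work to our main theorem is Bousquet et al. (2022). They make any multiclass classifier exactly monotone, with additive error $O(\sqrt{\log m/m})$ on $m$ examples. We reuse two of their ideas: placing a hypothesis in a family whose average is uniform, and adding noise that is later withdrawn to pay for mistakes.

**Monotonicity in bandits.** Aridor et al. (2020) use monotonicity *on average over a prior* as a hypothesis in their theorems. They verify it for Bayesian versions of the greedy and epsilon-greedy algorithms. Sellke and Slivkins (2021) prove it for Thompson Sampling with independent priors. Our notion implies theirs for every prior.

Rules that improve in expectation on every bandit instance are called *absolutely expedient* (Lakshmivarahan and Thathachar, 1973; Börgers, Morales and Sarin, 2004). They reinforce an action linearly in its reward, a device we also use. Rules of this kind, or close to it, have regret bounds for multi-armed bandits (Denisov and Walton, 2020; Zimmert and Marinov, 2024). This is why we regard result (i) as a warm-up. We know of no earlier black-box transformation under bandit feedback.

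**Monotone improvement in RL.** Conservative policy iteration (Kakade and Langford, 2002) and trust-region methods (Schulman et al., 2015) are designed around monotone improvement. Policy gradient methods can be exponentially slow (Agarwal et al., 2021; Li et al., 2023), but those results concern specific updates. Our hard instance is the classical combination lock (Koenig and Simmons, 1993). Reusing uniformly random trajectories at a cost of $A^H$ is due to Kearns, Mansour and Ng (1999).

**Constrained exploration.** Conservative exploration (Wu et al., 2016; Garcelon et al., 2020) compares the algorithm with a given baseline and allows a positive slack. Its bounds diverge as the slack vanishes. Last-iterate guarantees (Liu et al., 2024) bound the per-round regret by a decreasing function, below which it may oscillate. Hiding exploration inside an acceptable distribution of actions is a standard tool in incentivized exploration (Mansour, Slivkins and Syrgkanis, 2020).

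## 3 Our model in detail

**Rounds and policies.** A *problem* consists of a set of policies, closed under finite mixtures, and a family of environments. The environment is fixed and unknown. In each round $t\in[T]$, the algorithm chooses a policy $\pi_t$. It receives an observation, including a reward in $[0,1]$, drawn independently from a distribution determined by the environment and $\pi_t$. The mean reward of policy $\pi$ is $V(\pi)$, and $V$ is linear under mixtures.

**Monotonicity and regret.** Let $\mathrm{rew}(t)=\mathbb E[V(\pi_t)]$. An algorithm is *monotone* if, in every environment,
$$\mathrm{rew}(1)\le \mathrm{rew}(2)\le\dots\le\mathrm{rew}(T).$$
Its regret is $\sum_{t\le T}(V^*-\mathrm{rew}(t))$. The benchmark $V^*$ is $\sup_\pi V(\pi)$, except in contextual bandits, where it is the best value in a given policy class.

**Episodic problems.** A round has $H$ steps. At each step the algorithm sees an observation and picks one of $A\ge2$ actions. Policies may be randomized and may depend on the history of the episode. Rewards are non-negative and sum to at most $1$ per episode. Contextual bandits are the case $H=1$. In a *tabular MDP*, the observation is one of $S$ states, and transitions and rewards depend only on the step, state and action.

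**Definition 3.1.** Let $K\ge2$ be an integer. A policy $U$ is a *$K$-anchor* if every policy $\pi$ has a known *mirror* policy $\bar\pi$ such that, in every environment,
$$V(\pi)+(K-1)V(\bar\pi)=K\,V(U).$$
We require $V(U)\le V^*$, which is automatic for the default benchmark.

### 3.1 Discussion

Monotonicity is required in expectation, as in the supervised literature. Thus no user would prefer to have arrived earlier, even knowing the environment.

A constant policy is monotone, so the issue is regret. The algorithm knows $T$. This does not make the problem trivial, since regret is charged in every round, and our lower bound also holds for known $T$.

## 4 Theoretical results

This section states the results and explains the main steps. Complete proofs are in Appendix B.

### 4.1 Preliminaries

Fix a $K$-anchor $U$, and define the *advantage* $\mathrm{adv}(\pi)=V(\pi)-V(U)$.

A *portfolio* is a formal sum $\sum_i z_i[\pi_i]$ with real coefficients. Its advantage is $\sum_i z_i\,\mathrm{adv}(\pi_i)$, and its *cost* is $\sum_i\big(z_i^++(K-1)z_i^-\big)$.

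A portfolio of cost at most $1$ can be played. Give weight $z_i^+$ to $\pi_i$, weight $(K-1)z_i^-$ to $\bar\pi_i$, and the remaining weight to $U$. Since $\mathrm{adv}(\bar\pi)=-\mathrm{adv}(\pi)/(K-1)$, this mixture has exactly the advantage of the portfolio.

**Lemma 4.1.**

(a) In any episodic problem, choosing actions uniformly is an $A^H$-anchor.

(b) Suppose policies have known feature vectors that fill a compact convex set $C\subset\mathbb R^d$, and $V$ is affine in the features in every environment. Then there is a $(d+1)$-anchor. If $C$ is centrally symmetric, there is a $2$-anchor.

### 4.2 Multi-armed bandits

Consider $A\le T$ arms with means $\mu_a$ and gaps $\Delta_a=\max_b\mu_b-\mu_a$. The following is phased elimination (Even-Dar, Mannor and Mansour, 2006; Auer and Ortner, 2010), with shuffling and rounding added.

Initially all arms are active. In phase $j=1,2,\dots$, play each active arm $\lceil 8\cdot4^j\ln T\rceil$ times, in uniformly random order. Replace each reward $r$ by a Bernoulli$(r)$ draw. Keep the arms whose average *in this phase* is within $2^{-j}$ of the largest.

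**Theorem 4.2.** This algorithm is monotone. Its regret is $O\big(\sum_{a:\Delta_a>0}\log T/\Delta_a\big)$, and also $O(\sqrt{AT\log T})$.

The reason is symmetry: in each phase, a better arm receives at least as much expected weight as a worse one. This argument depends on the form of the algorithm. The next result does not.

### 4.3 Every algorithm can be made monotone

**Theorem 4.3.** Consider a problem with a $K$-anchor. Let $T\ge5K$ and $n=\lceil T/(5K)\rceil$. Suppose that in every environment, algorithm $\mathtt{alg}$ has regret at most $R\le n$ over $n$ rounds and only plays policies with $V(\pi)\le V^*$. Put
$$\Lambda=8R+10\sqrt{n\ln T}.$$
There is a monotone algorithm, using $\mathtt{alg}$ as a black box, such that in every environment
$$V^*-\mathrm{rew}(t)\le 10K\Lambda/t\qquad\text{for all }t\le T.$$
In particular, its regret is at most $10K\Lambda(1+\ln T)$.

**The construction.** Split time into $n$ blocks of $L=5K$ rounds, truncating the last block at $T$. Let $\kappa=T^{-4}$. Run three independent copies of $\mathtt{alg}$, each of which sees only its own rounds.

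- The **scout** decides when to start the handover. While active, it takes its $k$-th step in block $k$, and also spends one round on $U$. From the two rewards $r,r'$, it draws $\xi_k\in\{-1,1\}$ with mean $r-r'$. The *alarm time* $\sigma$ is the first $k\le n$ with $\xi_1+\dots+\xi_k\ge\Lambda$, or $\infty$ if there is none.
- The **hedger** pays for false alarms. While active, it takes its $k$-th step in block $k$, with policy $\varphi_k$, and also spends one round on $U$. It records the difference $\zeta_k$ of the two rewards. The scout and the hedger are active in blocks $k\le\sigma$.
- The **entrant** eventually serves most rounds. It first draws a speed $u\in[0,1]$ with density $2(1-u)$. It plays $\lambda_1=U$ once in block $1$. In each block $k\ge2$, it plays its current policy $\lambda_k$ once. With probability $u$ it receives the observation and advances one step. Otherwise the observation is discarded.

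The entrant's *market share* in block $k$ is
$$w_k=(1-\sigma/k)^+ .$$
Let $c_k$ be the expectation of $w_k$ when the $\xi_s$ are replaced by independent fair signs. This is a known constant. The *target* for block $k$ is the portfolio
$$P_k=(w_k-c_k)[\lambda_k]+\kappa\sum_{s\le\min(k-1,\sigma)}(k-s)\,\zeta_s\,[\varphi_s].$$

Block $k$ contains $D$ dedicated rounds, where $D=5$ if $k\le\sigma$ and $D=1$ otherwise. Let $Q_k$ be the sum of $[\pi]$ over the policies that the active copies play in the block, omitting the two comparison rounds on $U$. Each of the other $L-D$ rounds plays the *filler* portfolio
$$(L\,P_k-Q_k)/(L-D).$$
All of these objects are known at the start of the block. The $L$ rounds are played in uniformly random order.

**Why it works.** The filler cancels the dedicated rounds exactly, so the copies get their traffic for free. Fix an environment and let $G=V^*-V(U)$. Let $\pi_s$ be the $s$-th policy in a stand-alone run of $\mathtt{alg}$, and write
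$$g_s=\mathbb E[\mathrm{adv}(\pi_s)],\qquad m_s^2=\mathbb E[\mathrm{adv}(\pi_s)^2],\qquad M_k=\sum_{s\le k}m_s^2 .$$
Also let $e_k=\mathbb E[w_k]$, $y_k=\mathbb E[\mathrm{adv}(\lambda_k)]$ and $\delta=T^{-11}$.

**Lemma 4.4.** Every filler portfolio has cost at most $1$. Every round of block $k$ has expected advantage
$$\Gamma_k=(e_k-c_k)\,y_k+F_k,\qquad\text{where}\quad F_k=\kappa\sum_{s<k}(k-s)\Pr[\sigma\ge s]\,m_s^2 .$$

The learning curve of $\mathtt{alg}$ may fall abruptly at any step. The random speed spreads each fall over many blocks.

**Lemma 4.5.** For $2\le k\le n$, the value $y_k$ is a convex combination of $g_1,\dots,g_{k-1}$, and $G-y_k\le 2R/k$. For $2\le k<n$,
$$y_{k+1}\ge y_k-\frac{2R}{k(k+1)} .$$

When the alarm is justified, the growth of the entrant's share outweighs this decline. The difficult environments are those in which all policies are almost equally good. A false alarm is unlikely there, but its harm is *linear* in the differences between policies, while the available gains are *quadratic*. Making the alarm rarer cannot fix this. The correction $c_k$ removes the linear term, and the hedger's gain $F_k$ covers what remains.

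**Lemma 4.6.** Let $k_0=\Lambda/(2G)$, with $k_0=\infty$ if $G=0$.

(a) $\Pr[\sigma\le\min(k_0,n)]\le\delta$, and $c_k\le\delta$ for all $k\le n$.

(b) If $k\le\min(k_0,n-1)$ and $j\in\{k,k+1\}$, then $|e_j-c_j|\le\sqrt{\delta nM_k}$.

The proof of Theorem 4.3 treats the blocks before and after $k_0$ separately.

### 4.4 Counterpoint: a little depth is very expensive

In RL, the anchor has $K=A^H$. We show that this is not an artifact of the construction. The theorem allows a grace period of $N$ episodes and quantifies how far the learning curve must fall.

**Theorem 4.7.** Let $N\ge0$ be an integer, $q=1/(1+NH)$, and $16\le B\le\min\{A^H,16qT\}$. For every algorithm, there is a tabular MDP with two states per layer in which at least one of the following holds:

(a) the regret is at least $\frac1{48}\sqrt{qBT}$;

(b) for some $t$ with $N+1<t\le T$,
$$\mathrm{rew}(t)<\mathrm{rew}(N+1)-\tfrac1{16}\sqrt{q/(BT)} .$$

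*Proof sketch.* A combination lock hides a reward that is slightly above or slightly below average. The algorithm learns the combination quickly, because the transitions reveal it. Initially, however, it opens the lock with probability about $A^{-H}$. If the hidden reward is below average, monotonicity forbids it to open the lock more often later. At that rate it collects too few samples to tell the two cases apart. ∎

Taking $N=0$, and combining with Theorem 4.3, gives the price of monotonicity in RL.

**Corollary 4.8.** For tabular MDPs with $S\ge2$ and $A^H\ge16$, the minimax regret of monotone algorithms is at least $\frac1{48}\min\{T,\sqrt{A^HT}\}$ and at most $\tilde O(\sqrt{SHA^{H+1}T})$.

Theorem 4.7 also rules out two natural relaxations. Consider an algorithm with regret at most $C\sqrt T$ on all two-state MDPs, where $C\ge1$.

- *Small decreases.* Suppose $(49C)^2\le\min\{A^H,16T\}$. Taking $B=(49C)^2$ shows that in some MDP the algorithm falls below its own first episode by more than $1/(784\,C\sqrt T)$.
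- *A grace period.* Suppose $A^H\ge16T$ and the algorithm is monotone from episode $N+1$ on. Then $1+NH\ge\sqrt T/(12C)$. This is immediate if $qT<1$, and otherwise follows by taking $B=16qT$.

### 4.5 Implications

The table applies Theorem 4.3 to published algorithms. The notation $\tilde O$ hides factors polylogarithmic in $T$, $S$, $A$, $H$ and $d$.

| Problem | $K$ | Known regret $R$ over $n$ rounds | Monotone regret |
|---|---|---|---|
| Contextual bandits, policy class $\Pi$ | $A$ | $O(\sqrt{An\log\lvert\Pi\rvert})$ | $\tilde O(A\sqrt{T\log\lvert\Pi\rvert})$ |
| Linear bandits in $\mathbb R^d$ | $d+1$ | $\tilde O(d\sqrt n)$ | $\tilde O(d^{3/2}\sqrt T)$ |
| Linear bandits, symmetric action set | $2$ | $\tilde O(d\sqrt n)$ | $\tilde O(d\sqrt T)$ |
| Tabular MDPs, known transitions | $SAH+1$ | $\tilde O(\sqrt{SAHn})$ | $\tilde O(SAH\sqrt T)$ |
| Tabular MDPs | $A^H$ | $\tilde O(\sqrt{SAHn})$ | $\tilde O(\sqrt{SHA^{H+1}T})$ |

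The first row uses Exp4 (Auer et al., 2002), with the uniform policy included in $\Pi$. The next two use Dani, Hayes and Kakade (2008), for compact action sets and mean rewards affine in the action.

The last two rows use Zhang et al. (2024). For time-inhomogeneous MDPs with total reward at most $H$, they prove regret $\tilde O(\sqrt{SAH^3n})$ with high probability, for every $n$. We rescale by $H$. With known transitions, $V$ is linear in the occupancy measure, so Lemma 4.1(b) applies with $d=SAH$.

High-probability bounds are converted to expectations by taking failure probability $1/n$. If $T<5K$, a constant policy meets the stated bounds.

## 5 Conclusions

Monotonicity is compatible with $\sqrt T$ regret in all the problems above. It has a polynomial price when the learner can balance exploratory policies against known mirrors with moderate $K$. It has an exponential price in RL with unknown transitions.

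Several questions remain. First, the transformation uses the horizon $T$ and the bound $R$, and its monotonicity is proved only in environments where that bound holds. A horizon-free version would have to revoke early false alarms. Second, Theorem 4.2 shows that the slowdown by $K$ is not always necessary, and we do not know whether it can be avoided for general contextual bandits. Third, the bounds in Corollary 4.8 agree in the exponential term but differ by a factor $\tilde O(\sqrt{SAH})$.

## Appendix A. Notation table

| Notation | Meaning |
|---|---|
| $L=5K$, $n$ | Block length and number of blocks |
| $G$ | Advantage of the benchmark over the anchor |
| $g_s$, $m_s^2$ | First and second moments of the advantage at step $s$ of $\mathtt{alg}$ |
| $\Lambda$, $\sigma$ | Alarm threshold and alarm time |
| $w_k$, $e_k$, $c_k$ | Entrant's share, its mean, and its mean under fair signs |
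| $y_k$, $F_k$, $\Gamma_k$ | Expected advantage of the entrant, of the hedge, and of block $k$ |
| $\kappa$, $\delta$, $k_0$ | $T^{-4}$, $T^{-11}$, $\Lambda/(2G)$ |

## Appendix B. Full proofs for Section 4

### B.1 Anchors: proof of Lemma 4.1

**(a)** Let $\omega$ be a partial trajectory ending with its $h$-th action. Let $x_\pi(\omega)$ be the product of the probabilities that $\pi$ assigns to these $h$ actions. Then $x_U(\omega)=A^{-h}$. With $K=A^H$, define
$$\bar x(\omega)=\frac{K\,x_U(\omega)-x_\pi(\omega)}{K-1}.$$
This is non-negative because $KA^{-h}\ge1$, and it equals $1$ on the empty trajectory. Summing it over the last action gives its value on the preceding partial trajectory, because the same holds for $x_U$ and $x_\pi$.

Hence $\bar x=x_{\bar\pi}$ for the policy $\bar\pi$ whose action probabilities are the successive ratios of $\bar x$. The probability of a full trajectory under any policy $\pi$ is $x_\pi(\omega)$ times a factor that depends only on the environment. The identity in Definition 3.1 follows by linearity.

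**(b)** Let $o$ be the centroid of $C$ in its affine hull. The Minkowski–Radon inequality states that $o-(x-o)/d\in C$ for all $x\in C$ (see Grünbaum, 1963). Take $U$ with feature vector $o$. If $\pi$ has feature vector $x$, take $\bar\pi$ with feature vector $o-(x-o)/d$. In the symmetric case, let $o$ be the center and use $o-(x-o)$. ∎

### B.2 Multi-armed bandits: proof of Theorem 4.2

**One phase.** Condition on all earlier phases. Let $I$ be the active set, and let $x=(x_a)_{a\in I}$ be the independent binomial success counts in this phase. Define $\omega_a(x)$ to be $1/(\text{number of survivors})$ if arm $a$ survives, and $0$ otherwise.

Suppose $\mu_a\ge\mu_b$, and let $x'$ be $x$ with coordinates $a$ and $b$ exchanged. If $x_a>x_b$, then $\Pr[x]\ge\Pr[x']$, by comparing the binomial likelihoods. Also $\omega_a(x)\ge\omega_b(x)$. The elimination rule is symmetric, so
$$\mathbb E[\omega_a-\omega_b]=\sum_{x:\,x_a>x_b}\big(\Pr[x]-\Pr[x']\big)\big(\omega_a(x)-\omega_b(x)\big)\ge0 .$$
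The weights $\mathbb E[\omega_a]$ sum to $1$ and are ordered like the means. Chebyshev's sum inequality gives
$$\sum_{a\in I}\mathbb E[\omega_a]\,\mu_a\ge\frac1{|I|}\sum_{a\in I}\mu_a .$$
So if $\nu_j$ is the average mean of the arms active in phase $j$, then $\mathbb E[\nu_{j+1}-\nu_j\mid\text{phases before }j]\ge0$.

**Monotonicity.** The first and last rounds of phase $j$ are determined by the earlier phases. Given those phases, the arm in each round of phase $j$ is uniform on the active set. Therefore
$$\mathrm{rew}(t+1)-\mathrm{rew}(t)=\sum_j\mathbb E\big[\mathbf 1\{\text{phase $j$ ends at round }t\}\,(\nu_{j+1}-\nu_j)\big]\ge0 .$$

**Regret.** By Hoeffding's inequality, a given phase-$j$ average deviates from its mean by more than $2^{-j-1}$ with conditional probability at most $2T^{-4}$. At most $T$ averages are computed. So, with probability at least $1-2T^{-3}$, none deviates.

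On this event, a best arm always survives, and arm $a$ is gone after the first phase with $2^{1-j}<\Delta_a$. It is therefore played $O(\log T/\Delta_a^2)$ times, which gives the first bound. The second follows by treating separately the arms with $\Delta_a\le\sqrt{A\log T/T}$. ∎

### B.3 The transformation: proofs of Lemmas 4.4–4.6

Note that $T\ge10$, $L\le T$, $n\le T$, $\Lambda\ge15$ and $0\le G\le1$.

For the analysis, generate in advance complete $n$-step runs of the scout and the hedger, together with their comparison rounds. Also generate the complete run of the entrant. These three runs are mutually independent, and the algorithm reveals a prefix of each.

Let $\alpha_s$ be the advantage of the scout's $s$-th policy. Conditionally on that policy and the scout's past, $\xi_s$ has mean $\alpha_s$. We have $\alpha_s\le G$, $\mathbb E[\alpha_s]=g_s$ and $\mathbb E[\alpha_s^2]=m_s^2$.

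We prove Lemma 4.6 first, since Lemma 4.4 uses the bound $c_k\le\delta$.

**Proof of Lemma 4.6(a).** Consider any sequence of signs whose conditional means are at most $G$. If a partial sum reaches $\Lambda$ at a time $k\le\min(k_0,n)$, then the centered sum is at least $\Lambda-kG\ge\Lambda/2$.

The centered increments lie in intervals of length $2$. By the maximal Azuma–Hoeffding inequality, this event has probability at most
$$\exp\big(-\Lambda^2/(8n)\big)\le T^{-12.5}\le\delta. \tag{1}$$
This proves the first claim. For fair signs, the same bound holds over all $n$ steps. Since $w_k\le\mathbf 1\{\sigma\le n\}$, we get $c_k\le\delta$.

**Proof of Lemma 4.6(b).** The share $w_j$ is a $[0,1]$-valued function of $\xi_1,\dots,\xi_k$, and it vanishes unless $\sigma\le k$.

Let $f_s$ be the average of this function when its first $s$ arguments are the actual signs and the others are fresh fair signs. Then $f_0=c_j$ and $f_k=w_j$. Each such hybrid sequence has conditional means at most $G$, so (1) gives $\mathbb E[f_s]\le\delta$.

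The value $f_{s-1}$ is the average of the two possible values of $f_s$, and both are non-negative. Hence
$$f_s=f_{s-1}+\xi_s d_s,$$
where $d_s$ depends only on $\xi_1,\dots,\xi_{s-1}$ and $|d_s|\le f_{s-1}\le1$. By Cauchy–Schwarz,
$$\big|\mathbb E[f_s-f_{s-1}]\big|=\big|\mathbb E[\alpha_sd_s]\big|\le m_s\sqrt{\mathbb E[f_{s-1}^2]}\le m_s\sqrt\delta .$$
Summing over $s\le k$ gives $|e_j-c_j|\le\sqrt\delta\sum_{s\le k}m_s\le\sqrt{\delta nM_k}$. ∎

**Proof of Lemma 4.4.** The absolute values of the hedge coefficients in $P_k$ sum to at most $\kappa n^2/2\le1/(2Ln)$. Also $Lc_k\le L\delta\le1/2$.

If $k\le\sigma$, then $w_k=0$ and $Q_k$ has three terms. The filler costs at most
$$(K-1)\cdot\frac{3+1/2+1/2}{L-5}=\frac45 .$$

If $k>\sigma$, the hedge contributes at most $(K-1)/(2n(L-1))\le1/(10n)$ to the cost of the filler. The coefficient of $[\lambda_k]$ is
$$z=\frac{L(w_k-c_k)-1}{L-1}.$$
If $z\ge0$, its cost is $z\le w_k\le1-1/n$. If $z<0$, its cost is at most $\frac32(K-1)/(L-1)\le\frac3{10}$. In both cases the total cost is at most $1$.

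The advantages of the $L$ rounds sum to $L\cdot\mathrm{adv}(P_k)$. Their order is uniformly random, so each round has expected advantage $\mathbb E[\mathrm{adv}(P_k)]$.

The share $w_k$ is independent of $\lambda_k$, which gives the term $(e_k-c_k)y_k$. The alarm time is independent of the hedger, and $\mathbb E[\zeta_s\mid\varphi_s]=\mathrm{adv}(\varphi_s)$. Thus
$$\mathbb E\big[\mathbf 1\{\sigma\ge s\}\,\zeta_s\,\mathrm{adv}(\varphi_s)\big]=\Pr[\sigma\ge s]\,m_s^2,$$
which gives the term $F_k$. ∎

**Proof of Lemma 4.5.** Before block $k\ge2$, the entrant has had $k-2$ chances to advance. Its current step is $s\in\{1,\dots,k-1\}$ with probability
$$\int_0^1\binom{k-2}{s-1}u^{s-1}(1-u)^{k-1-s}\cdot2(1-u)\,du=\frac{2(k-s)}{k(k-1)} .$$
The clock is independent of the sequence of policies that the entrant generates. So $y_k$ is the convex combination of $g_1,\dots,g_{k-1}$ with these weights.

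Put $b_s=G-g_s$. By assumption, $b_s\ge0$ and $\sum_{s\le n}b_s\le R$. With $W_k=\sum_{s<k}(k-s)b_s$, we have
$$G-y_k=\frac{2W_k}{k(k-1)}\le\frac{2R}{k}.$$
Finally, $W_{k+1}=W_k+\sum_{s\le k}b_s\le W_k+R$, so
$$G-y_{k+1}\le\frac{2W_k+2R}{k(k+1)}\le(G-y_k)+\frac{2R}{k(k+1)} .\qquad∎$$

### B.4 The main result: proof of Theorem 4.3

By Lemma 4.4, the expected reward is constant within each block. For monotonicity, it remains to show that $\Gamma_{k+1}\ge\Gamma_k$ for $1\le k<n$. We use the identity
$$F_{k+1}-F_k=\kappa\sum_{s\le k}\Pr[\sigma\ge s]\,m_s^2 . \tag{2}$$

**Case 1: $k\le k_0$.** By (2) and Lemma 4.6(a), $F_{k+1}-F_k\ge\kappa M_k/2$.

Let $j\in\{k,k+1\}$. We have $y_1=0$ and $|g_s|\le m_s$, so Lemma 4.5 gives $|y_j|\le\sqrt{M_k}$. Lemma 4.6(b) then gives $|(e_j-c_j)y_j|\le\sqrt{\delta n}\,M_k$. Therefore
$$\Gamma_{k+1}-\Gamma_k\ge\big(\kappa/2-2\sqrt{\delta n}\big)M_k\ge\big(T^{-4}/2-2T^{-5}\big)M_k\ge0 .$$

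**Case 2: $k>k_0$.** Here $k\ge2$, because $k_0\ge\Lambda/2$. By Lemma 4.5 and $\Lambda\ge8R$,
$$y_{k+1}\ge G-2R/k_0\ge G/2 .$$
The definition of the share gives
$$w_{k+1}-w_k=\frac{\sigma\,\mathbf 1\{\sigma\le k\}}{k(k+1)},\qquad e_k\le\Pr[\sigma\le k].$$
Using Lemma 4.5 again,
$$
\begin{aligned}
e_{k+1}y_{k+1}-e_ky_k&=(e_{k+1}-e_k)\,y_{k+1}+e_k\,(y_{k+1}-y_k)\\
&\ge\frac{\mathbb E\big[\mathbf 1\{\sigma\le k\}\,(\sigma G/2-2R)\big]}{k(k+1)} .
\end{aligned}
$$
If $\sigma>k_0$, then $\sigma G/2>\Lambda/4\ge2R$. The event $\sigma\le k_0$ has probability at most $\delta$. So the right side is at least $-R\delta\ge-n\delta$.

The corrections satisfy $|c_{k+1}y_{k+1}-c_ky_k|\le2\delta$. Altogether, the first term of $\Gamma$ decreases by at most $3n\delta$.

To bound the gain, let $j=\lfloor k_0\rfloor+1\le k$. Then $\Pr[\sigma\ge s]\ge1/2$ for all $s\le j$, and
$$\sum_{s\le j}g_s\ge jG-R\ge\Lambda/2-\Lambda/8\ge1 .$$
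By Cauchy–Schwarz, $M_j\ge1/n$. Now (2) gives
$$\Gamma_{k+1}-\Gamma_k\ge\frac{\kappa}{2n}-3n\delta\ge\frac{T^{-5}}2-3T^{-10}\ge0 .$$

**Regret.** Let $\tau=\min(\sigma,n)$. The scout's sum at time $\tau$ is at most $\Lambda+1$. By optional stopping, and because $G-\alpha_s\ge0$,
$$\Lambda+1\ge\mathbb E\Big[\sum_{s\le\tau}\alpha_s\Big]\ge G\,\mathbb E[\tau]-\sum_{s\le n}(G-g_s)\ge G\,\mathbb E[\tau]-R .$$
Also $1-w_k=\min(1,\sigma/k)\le\tau/k$. Since $F_k\ge0$, for $k\ge2$ we obtain
$$G-\Gamma_k\le(1-e_k)\,G+e_k(G-y_k)+\delta\le\frac{\Lambda+1+R}{k}+\frac{2R}{k}+\frac1k\le\frac{2\Lambda}{k}.$$
For $k=1$, the same bound holds because $\Gamma_1=0$ and $G\le1$.

Round $t$ lies in block $k\ge t/L$. Hence $V^*-\mathrm{rew}(t)\le2L\Lambda/t=10K\Lambda/t$, and summing over $t$ gives the regret bound. ∎

### B.5 The lower bound: proofs of Theorem 4.7 and Corollary 4.8

**The environments.** Fix a key $z\in[A]^H$ and a number $\eta\in[-\frac14,\frac14]$. Each layer has two states, *open* and *shut*, and an episode starts open with probability $q$. In layer $h<H$, action $z_h$ in the open state leads to the open state. All other transitions lead to the shut state.

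The only reward comes in layer $H$, and it is Bernoulli. Its mean is $\frac12+\eta$ for action $z_H$ in the open state, and $\frac12$ otherwise.

Let $a_t(z,\eta)$ be the probability that episode $t$ plays the sequence $z$, given that it starts open. Then
$$\mathrm{rew}(t)=\tfrac12+\eta\,q\,a_t(z,\eta). \tag{3}$$
Set $\varepsilon=\frac1{16}\sqrt{B/(qT)}$. The assumptions on $B$ give $\varepsilon\le\frac14$ and $T>N$.

**Step 1: the lock is rarely opened early.** We claim that for every $t\le N+1$,
$$A^{-H}\sum_z a_t(z,-\varepsilon)\le e\,A^{-H}. \tag{4}$$
Fix the algorithm's random bits, the starting states of the first $t-1$ episodes, and the uniform variables that generate their rewards. Let $J$ of these episodes start open. The *depth* of such an episode is the length of the longest prefix of its actions that agrees with $z$. It lies in $\{0,\dots,H\}$.

By induction over episodes, the $J$ depths determine everything the algorithm has observed. So, as $z$ varies, there are at most $(H+1)^J$ possible histories. Each history determines the one action sequence that the algorithm plays in episode $t$ if the state stays open. Thus at most $(H+1)^J$ keys are played successfully. Taking expectations,
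$$\mathbb E\big[(H+1)^J\big]=(1+qH)^{t-1}\le e^{qHN}\le e,$$
which proves (4).

By averaging, we can now fix a key $z$ such that, writing $a_t^\pm=a_t(z,\pm\varepsilon)$,
$$\sum_{t\le N}a_t^-+(T-N)\,a_{N+1}^-\le eT/A^H\le eT/B .$$

**Step 2: it is rarely opened later.** Suppose that (b) fails in environment $(z,-\varepsilon)$. The drop in (b) equals $\varepsilon q/B$. So (3) gives $a_t^-\le a_{N+1}^-+1/B$ for all $t>N$. Therefore
$$\frac1T\sum_{t\le T}a_t^-\le\frac{e+1}{B}\le\frac4B\le\frac14 . \tag{5}$$

**Step 3: the sign of the reward is not learned.** The environments $(z,\pm\varepsilon)$ differ only in the reward for opening the lock. For $\varepsilon\le\frac14$,
$$\mathrm{kl}\big(\tfrac12-\varepsilon,\tfrac12+\varepsilon\big)\le\frac{4\varepsilon^2}{1/4-\varepsilon^2}\le\frac{64\varepsilon^2}{3}.$$
By the chain rule and (5), the KL divergence from the law of the interaction under $-\varepsilon$ to its law under $+\varepsilon$ is at most
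$$q\cdot\frac{4T}{B}\cdot\frac{64\varepsilon^2}{3}=\frac13 .$$
Pinsker's inequality bounds the total variation distance by $1/\sqrt6$.

The numbers $a_t^+$ and $a_t^-$ are expectations of the same $[0,1]$-valued function of the history and the algorithm's random bits. Hence
$$\frac1T\sum_{t\le T}a_t^+\le\frac14+\frac1{\sqrt6}<\frac23 .$$
In environment $(z,+\varepsilon)$ we have $V^*=\frac12+\varepsilon q$. By (3), the regret is at least $\varepsilon qT/3=\frac1{48}\sqrt{qBT}$, which is (a). ∎

**Proof of Corollary 4.8.** For the lower bound, take $N=0$ and $B=\min\{A^H,16T\}$ in Theorem 4.7. Alternative (b) is impossible for a monotone algorithm. Any additional states can be left unreachable.

For the upper bound, apply Theorem 4.3 with the anchor of Lemma 4.1(a) and the algorithm of Zhang et al. (2024), as in Section 4.5. ∎
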